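\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\USp}{\operatorname{USp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\gk}{\Gal(\overline K/K)}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Root numbers and permutation representations]
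{Root numbers of curves and permutation representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of M.~Sabitova, which extends a
result of D.~Rohrlich on elliptic curves. It states that the root
number of a curve of genus $g$ over a number field, twisted by an
irreducible self-dual Artin representation of Schur index $2$, equals
$1$ if the decomposition groups above the primes $p\le 2g+1$ are
abelian. At the larger primes we replace the representation attached to
the curve by a difference of permutation representations with the same
restriction to inertia. No classification of representations and no
explicit formula for twisted root numbers is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X$ be a smooth projective curve over a number field $F$, with
Jacobian $J_X$, and let $\tau$ be an irreducible Artin representation
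of $\Gal(\overline F/F)$ whose character is real. This paper concerns
the root number $W(X,\tau)=\pm1$, the sign in the conjectural
functional equation
$$
\Lambda(J_X,\tau,s)=W(X,\tau)\cdot\Lambda(J_X,\tau,2-s).
$$
We give a new proof of the following theorem of M.~Sabitova
(\cite{s1}, Thm.~1.1), whose prototype for elliptic curves is due to
D.~Rohrlich (\cite{r1}, p.~313, Prop.~E).

\begin{thm}\label{th:global}
Let $L/F$ be a finite Galois extension of number fields and $g$ a
positive integer. Suppose that $\Gal(L/F)$ has abelian decomposition
groups at all places above the primes $p\le 2g+1$. Let $\tau$ be an
irreducible complex representation of $\Gal(L/F)$ with real-valued
character and Schur index $m_{\bQ}(\tau)=2$. Then $W(X,\tau)=1$ for all
smooth projective curves $X/F$ of genus $g$.
\end{thm}

This agrees with the refined conjecture of Birch and Swinnerton-Dyer,
by which $W(X,\tau)$ records the parity of the multiplicity of $\tau$
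in $J_X(L)\otimes\bC$: that multiplicity is divisible by
$m_{\bQ}(\tau)$.

By definition, $W(X,\tau)$ is the product over the places $v$ of $F$ of
the local root numbers $W(A_v,\tau_v)$, where $A=J_X$,
$A_v=A\times_FF_v$, and $\tau_v$ is the restriction of $\tau$ to
$\Gal(\overline F_v/F_v)$. So Theorem \ref{th:global} follows from a
local statement, also due to Sabitova (\cite{s1}, Thm.~1.2 for
Jacobians, and \cite{s2}).

\begin{thm}\label{th:local}
Let $L/F$, $g$, and $\tau$ be as in Theorem \ref{th:global}, and let
$A$ be an abelian variety of dimension $g$ over $F$. Then
$W(A_v,\tau_v)=1$ at every place $v$ of $F$.
\end{thm}

The difficult places are those above $p>2g+1$. There Sabitova
determines the Weil--Deligne representation of $A_v$ by rigid
uniformization, classifies the irreducible symplectic representations
of the tame Weil group, and reduces the twisted root number of each to
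Rohrlich's formula in dimension two (\cite{r1}, p.~318, Thm.~1). She
then shows that the terms obtained can be assembled into a
representation realizable over $\bQ$. M.~Bisatt, building on her
formula, has made it explicit for all abelian varieties with tame
reduction (\cite{b}, \S1.2).

Our proof has none of these four steps. Let $\sg$ be the symplectic
representation of the Weil group attached to $A_v$. The monodromy
operator contributes a sign which is read off from its definition, so
the problem is to find $W(\sg\otimes\tau_v)$. If $\tau_v$ is
symplectic, then $\sg\otimes\tau_v$ is orthogonal, and it is well known
how to apply P.~Deligne's theorem on orthogonal root numbers. If
$\tau_v$ is orthogonal, that theorem says nothing about
$\sg\otimes\tau_v$. We observe, however, that for tame $\sg$ the
modified constant $\eps_0(\sg\otimes\tau_v)$ depends on $\sg$ only
through its determinant and its restriction to inertia (Lemma
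\ref{l:compare}). The characteristic polynomial of a generator of tame
inertia is a quotient of products of polynomials $x^n-1$. Hence on
inertia $\sg$ is a difference of permutation representations. These are
orthogonal, so Deligne's theorem applies again, and they are realizable
over $\bQ$, so the hypothesis on the Schur index removes the remaining
sign.

This substitution (Proposition \ref{p:orth}) is the new step. It has
precedents: Rohrlich's formula already involves an orthogonal
unramified twist of a tame symplectic representation, and Bisatt
describes such twists using roots of a uniformizer. Lemma
\ref{l:compare} is classical for $\tau=1$ (cf.\ \cite{m}). The rest of
the argument is known, and we include it with proofs. Proposition
\ref{p:sympl} is Rohrlich's (\cite{r1}, p.~319, Prop.~2 and the
following remark), the lifting argument in Lemma \ref{l:spin} is
standard (cf.\ \cite{pr}), and the treatment of the monodromy sign and
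of the Schur index follows \cite{r1} and \cite{s1}. Besides the formal
properties of local constants, we quote Deligne's theorem and
A.~Grothendieck's basic results on the action of inertia on the Tate
module.

Subsection \ref{sub:facts} recalls what we need about local constants.
Subsection \ref{sub:weil} treats symplectic representations of the Weil
group, and Subsection \ref{sub:av} passes to abelian varieties. Theorem
\ref{th:local} is deduced in Section \ref{s:proof}. Apart from Tate
modules, representations are continuous and act on finite-dimensional
complex vector spaces.

\section{Local case}\label{s:local}

\subsection{General facts and notation}\label{sub:facts}

Let $K$ be a finite extension of $\bQ_p$ with uniformizer $\varpi$ and
with $q$ elements in its residue field. We write
$\cW\supset I\supset P$ for its Weil group, inertia group, and wild
inertia group, and $\Phi$ for an inverse Frobenius element. Let $\om$
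and $\eta$ be the unramified characters with $\om(\Phi)=q^{-1}$ and
$\eta(\Phi)=-1$.

Representations of $\cW$ need not be semisimple. The image of $I$ is
always finite, so the functor $\pi\mapsto\pi^I$ is exact. We call $\pi$
{\it tame} if it is trivial on $P$. An {\it Artin representation} is a
representation of $\cW$ with finite image, or equivalently a
representation of $\gk$. We call it {\it rational} if it is realizable
over $\bQ$. The inner product of the characters of two Artin
representations is denoted by $\pair{\rho,\tau}$.

Fix a Haar measure on $K$ and an additive character of conductor
exponent $0$. Let $\eps(\pi)$ be the local constant of a representation
$\pi$ of $\cW$, and put $W(\pi)=\eps(\pi)/|\eps(\pi)|$. Then $\eps$ is
multiplicative in short exact sequences, and
\begin{align}
W(\pi)\,W(\pi^*)&=\det\pi(-1),\label{eq:dual}\\
\eps(\pi\otimes\mu)&=\mu(\Phi)^{\dim\pi-\dim\pi^I+\sw\pi}\,\eps(\pi)
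\label{eq:twist}
\end{align}
for every unramified character $\mu$ (\cite{t}, \S3.4). Here $\det\pi$
is viewed as a character of $K^\times$, and $\sw\pi$ is the Swan
conductor, which is additive and depends only on $\pi|_P$. By
\eqref{eq:twist}, real powers of $\om$ have no effect on $W$. By
\eqref{eq:dual}, if $\pi$ is self-dual of even dimension and trivial
determinant, then
\begin{equation}\label{eq:hyp}
W(\la\otimes\pi)\,W(\la^*\otimes\pi)=1\quad\text{for every }\la.
\end{equation}
Formulas \eqref{eq:dual} and \eqref{eq:hyp} also hold over $\bR$ and
$\bC$.

Following Deligne (\cite{d1}, \S5), put
$$
\Delta(\pi)=\det(-\Phi\mid\pi^I),\qquad
\eps_0(\pi)=\eps(\pi)\,\Delta(\pi).
$$
Both are multiplicative in short exact sequences, and \eqref{eq:twist}
becomes
\begin{equation}\label{eq:twist0}
\eps_0(\pi\otimes\mu)=\mu(\Phi)^{\dim\pi+\sw\pi}\,\eps_0(\pi).
\end{equation}
If $\pi$ is symplectic, then so is $\pi^I$, and $\Delta(\pi)=1$. If
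$\rho$ and $\tau$ are self-dual Artin representations, then
\begin{equation}\label{eq:delta}
\Delta(\rho\otimes\tau)=(-1)^{\pair{\rho,\tau}},
\end{equation}
because the eigenvalues of $\Phi$ on $(\rho\otimes\tau)^I$ other than
$\pm1$ come in inverse pairs, and the eigenvalue $1$ occurs
$\pair{\rho,\tau}$ times.

We use Deligne's theorem in the following form (\cite{d2}, Thm.~1.5,
applied to the virtual representation $\pi-n\cdot1$).

\begin{thm}[Deligne]\label{th:deligne}
If an Artin representation $\pi:\gk\to\SO(n)$ lifts to a continuous
homomorphism into $\Spin(n)$, then $W(\pi)=1$.
\end{thm}

\subsection{Case of a symplectic representation of the Weil group}
\label{sub:weil}

\begin{lem}\label{l:spin}
Let $\rho$ and $\tau$ be Artin representations of even dimension and
trivial determinant, both symplectic or both orthogonal. Then
$W(\rho\otimes\tau)=1$.
\end{lem}

\begin{proof}
Let the dimensions be $2a,2b>0$. Then $\rho\otimes\tau$ factors through
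the tensor product homomorphism $H\to\SO(4ab)$, where $H$ is the
compact connected group $\USp(2a)\times\USp(2b)$ or
$\SO(2a)\times\SO(2b)$. The induced map
$\pi_1(H)\to\pi_1(\SO(4ab))=\bZ/2\bZ$ is zero. Indeed, in the first
case $H$ is simply connected, and in the second each factor of $H$ acts
by an even number of copies of its standard representation. So the
homomorphism lifts to $\Spin(4ab)$, and Theorem \ref{th:deligne}
applies.
\end{proof}

\begin{prop}\label{p:sympl}
If $\sg$ is a symplectic representation of $\cW$ and $\tau$ is a
symplectic Artin representation, then $W(\sg\otimes\tau)=1$.
\end{prop}

\begin{proof}
We use induction on $\dim\sg$. Let $\la\subseteq\sg$ be irreducible. If
$\la$ is isotropic, then $\sg$ has a filtration with quotients $\la$,
$\la^\perp/\la$, $\la^*$, of which the middle one is symplectic, and we
conclude by \eqref{eq:hyp}. Otherwise $\sg=\la\oplus\la^\perp$ with
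both summands symplectic. A positive power of $\la(\Phi)$ centralizes
the finite group $\la(I)$, so it is a scalar by Schur's lemma. This
scalar preserves the form, so it is $\pm1$. Thus $\la$ has finite
image, and $W(\la\otimes\tau)=1$ by Lemma \ref{l:spin}.
\end{proof}

For orthogonal $\tau$ we will change $\sg$ by means of the next lemma.

\begin{lem}\label{l:compare}
Let $\al$ and $\be$ be tame representations of $\cW$ such that
$\al|_I\cong\be|_I$ and $\det\al=\det\be$. Then
$\eps_0(\al\otimes\tau)=\eps_0(\be\otimes\tau)$ for every
representation $\tau$ of $\cW$.
\end{lem}

\begin{proof}
For tame $\la$ put
$$
f(\la)=\eps_0(\la\otimes\tau)\cdot\det\la(\Phi)^{-\dim\tau-\sw\tau}.
$$
Then $f$ is multiplicative in short exact sequences. Since
$\sw(\la\otimes\tau)=\dim\la\cdot\sw\tau$, formula \eqref{eq:twist0}
shows that $f(\la\otimes\mu)=f(\la)$ for every unramified character
$\mu$.

It suffices to show that $\al|_I\cong\be|_I$ implies $f(\al)=f(\be)$.
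We may take $\al$ and $\be$ semisimple and nonzero. Choose irreducible
summands $\la$ of $\al$ and $\la'$ of $\be$ with
$\Hom_I(\la,\la')\ne0$. An eigenvector of $\Phi$ in this space is a
nonzero $\cW$-homomorphism $\la\otimes\mu\to\la'$ for some unramified
$\mu$, hence an isomorphism. So $f(\la)=f(\la')$ and
$\la|_I\cong\la'|_I$. Remove these two summands and apply induction on
the dimension.
\end{proof}

\begin{prop}\label{p:orth}
Let $\sg$ be a tame symplectic representation of $\cW$ such that the
elements of $\sg(I)$ have characteristic polynomials in $\bQ[x]$. There
is a rational representation $\rho$ such that
$$
W(\sg\otimes\tau)=(-1)^{\pair{\rho,\tau}}
$$
for every orthogonal Artin representation $\tau$ of even dimension and
trivial determinant.
\end{prop}

\begin{proof}
Let $t\in I$ generate $I/P$ topologically. The order of $\sg(t)$ is
finite and prime to $p$, so its characteristic polynomial is a product
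of cyclotomic polynomials of indices prime to $p$. By M\"obius
inversion it is a finite product
$$
\prod_{p\nmid n}(x^n-1)^{a_n},\qquad a_n\in\bZ.
$$
For $p\nmid n$ let $\rho_n$ be the permutation representation of $\cW$
on the $n$-th roots of $\varpi$. It is tame, and $t$ acts as an
$n$-cycle, with characteristic polynomial $x^n-1$. Hence the tame
rational representations $\al=\bigoplus_{a_n<0}\rho_n^{\oplus(-a_n)}$
and $\be=\bigoplus_{a_n>0}\rho_n^{\oplus a_n}$ satisfy
$$
(\sg\oplus\al)|_I\cong\be|_I.
$$
As $\det\sg=1$, the character $\det\be/\det\al$ is unramified, so it is
$1$ or $\eta$. In the second case replace $\al$ by $\al\oplus1$ and
$\be$ by $\be\oplus\eta$. Now $\det\al=\det\be$, and
$\rho=\al\oplus\be$ is rational, hence orthogonal, of even dimension
and trivial determinant.

Apply Lemma \ref{l:compare} to $\sg\oplus\al$ and $\be$, and multiply
by $\eps_0(\al\otimes\tau)$:
$$
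\eps_0(\sg\otimes\tau)\cdot\eps_0(\al\otimes\tau)^2
=\eps_0(\rho\otimes\tau).
$$
On the left, $\eps_0(\sg\otimes\tau)=\eps(\sg\otimes\tau)$ because
$\sg\otimes\tau$ is symplectic, and $\eps_0(\al\otimes\tau)^2>0$ by
\eqref{eq:hyp} and \eqref{eq:delta}. The right side is a positive
multiple of $(-1)^{\pair{\rho,\tau}}$ by Lemma \ref{l:spin} and
\eqref{eq:delta}.
\end{proof}

\subsection{Case of an abelian variety}\label{sub:av}

Let $A$ be an abelian variety of dimension $g$ over $K$. Choose a prime
$l\ne p$ and an embedding $\bQ_l\hookrightarrow\bC$. Let $(\sg,N)$ be
the twist by $\om^{1/2}$ of the Weil--Deligne representation attached
to the dual $V_l(A)^*$ of the rational Tate module (\cite{r2}, \S4).
The Weil pairing of a polarization makes $\sg$ symplectic. For a
self-dual Artin representation $\tau$, the root number $W(A,\tau)$ is
by definition $z/|z|$, where
\begin{equation}\label{eq:def}
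z=\eps(\sg\otimes\tau)\cdot
\det\bigl(-\Phi\mid(\sg\otimes\tau)^I/(\ker N\otimes\tau)^I\bigr)
\end{equation}
(\cite{t}, \S4.1). It is independent of the additive character, because
$\det(\sg\otimes\tau)=1$.

We recall two facts from \cite{g}.

\smallskip\noindent
(G1) {\it The elements of $\sg(I)$ have characteristic polynomials in
$\bZ[x]$.} This is Thm.~4.3 there; the actions of an element of $I$ on
$V_l(A)^*$ and on $\sg$ differ by a commuting unipotent factor.

\smallskip\noindent
(G2) {\it We have $\sg/\ker N\cong\chi\otimes\om^{-1/2}$ with $\chi$
rational.} This is a form of the orthogonality theorem. Namely, $A$
becomes semistable over a finite Galois extension $K'/K$ (Thm.~3.6).
Let $T$ be the maximal torus in the special fiber of the N\'eron model
over $K'$. The inertia group of $K'$ acts unipotently on $V_l(A)^*$,
and its fixed space, which is therefore $\ker N$, is the annihilator of
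$V_l(T)\subseteq V_l(A)$ (Thm.~2.4 and Prop.~3.5). The quotient is
$V_l(T)^*=X^*(T)\otimes\bQ_l(-1)$, where $X^*(T)$ is the character
lattice. By functoriality of the N\'eron model, $\gk$ acts on this
lattice through a finite quotient and these identifications are
equivariant. So we take $\chi=X^*(T)\otimes\bC$.

\begin{prop}\label{p:av}
Let $\tau$ be an Artin representation of even dimension and trivial
determinant. Suppose that $\tau$ is symplectic, or that $\tau$ is
orthogonal and $p>2g+1$. Then $W(A,\tau)=(-1)^{\pair{\rho,\tau}}$ for
some rational representation $\rho$.
\end{prop}

\begin{proof}
By (G2), the determinant in \eqref{eq:def} is a positive multiple of
$\Delta(\chi\otimes\tau)$. So \eqref{eq:delta} gives
$$
W(A,\tau)=W(\sg\otimes\tau)\cdot(-1)^{\pair{\chi,\tau}}.
$$
If $\tau$ is symplectic, we take $\rho=\chi$, by Proposition
\ref{p:sympl}. In the other case $\sg$ is tame. For if not, the finite
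$p$-group $\sg(P)$ contains an element of order $p$. By (G1) its
characteristic polynomial is divisible by the $p$-th cyclotomic
polynomial, whence $p-1\le2g$, a contradiction. We then take the sum of
$\chi$ and the representation given by Proposition \ref{p:orth}.
\end{proof}

\section{Proof of Theorem \ref{th:local}}\label{s:proof}

Let $G=\Gal(L/F)$, and let $\tau$ be as in Theorem \ref{th:global}.

\begin{lem}\label{l:schur}
Let $D$ be a subgroup of $G$.
\begin{enumerate}
\item If $\rho$ is a representation of $D$ realizable over $\bQ$, then
$\pair{\rho,\tau|_D}$ is even.
\item If $D$ is abelian, then $\tau|_D\cong\theta\oplus\theta^*$ for
some representation $\theta$ of $D$. In particular, $\tau|_D$ is
symplectic.
\item The dimension of $\tau$ is even and its determinant is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pair{\rho,\tau|_D}=\pair{\Ind_D^G\rho,\tau}$, and
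$m_{\bQ}(\tau)=2$ divides the multiplicity of $\tau$ in any
representation of $G$ realizable over $\bQ$ (\cite{se}, \S12.2). This
proves (1). If $D$ is abelian, each character $\xi$ of $D$ has the same
multiplicity in $\tau|_D$ as $\xi^{-1}$, and by (1) this multiplicity
is even when $\xi=\xi^{-1}$. This proves (2), and (3) follows by
applying (2) to the cyclic subgroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $D\subseteq G$ be the decomposition group at $v$.

If $v$ is infinite, then $D$ is abelian, so
$\tau_v\cong\theta\oplus\theta^*$. Here
$W(A_v,\tau_v)=W(\sg\otimes\tau_v)$, where $\sg$ is the representation
of the Weil group given by the Hodge structure on $H^1(A_v)$
(\cite{r2}, \S20), twisted by the square root of the norm character.
Explicitly, $\sg$ is a sum of $g$ copies of the representation of the
Weil group of $\bR$ induced by $z\mapsto z/|z|$, or of its restriction
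to $\bC^\times$. That representation has image in $\SL_2(\bC)$. So
$\sg$ is symplectic, and $W(A_v,\tau_v)=1$ by \eqref{eq:hyp} with
$\pi=\sg$ and $\la=\theta$.

Let $v$ lie above a prime $p$. Being irreducible and self-dual, $\tau$
is symplectic or orthogonal, and hence so is $\tau_v$. If $p\le2g+1$,
then $\tau_v$ is symplectic by Lemma \ref{l:schur}(2). In view of Lemma
\ref{l:schur}(3), Proposition \ref{p:av} therefore applies for every
$p$, and
$$
W(A_v,\tau_v)=(-1)^{\pair{\rho,\tau_v}}
$$
with $\rho$ rational. Replace $\rho$ by its invariants under the kernel
of $\Gal(\overline F_v/F_v)\to D$. This does not change
$\pair{\rho,\tau_v}$, and it gives a representation of $D$ realizable
over $\bQ$. The exponent is then even by Lemma \ref{l:schur}(1).
\end{proof}

\end{document}
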